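# One split chooses a tiling: a short proof that ∃TeamCTL(⩔) model checking is Σ¹₁-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutsfeld, Meier, Ohrem and Virtema proved that model checking for existential TeamCTL with Boolean disjunction is Σ¹₁-hard, by simulating counter machines on desynchronised traces. We give a short proof from the recurring tiling problem. Each relevant trace places one tile on one cell, and one split of the team chooses the tiling. The argument needs no asynchrony. With one further lemma, it also shows that model checking for plain synchronous TeamLTL is Σ¹₁-hard.

## 1. Known results and what is new

We write ∨ for the splitting disjunction of team semantics and ⩔ for Boolean disjunction. The main undecidability theorem of Gutsfeld, Meier, Ohrem and Virtema [2, Section 5] is the following.

**Theorem 1.** *Model checking for ∃TeamCTL(⩔) is Σ¹₁-hard.*

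Their proof, the only one I know of, reduces from recurring computations of nondeterministic two-counter machines [1]. It selects four traces, using a dummy trace and further gadgets to ensure that all four exist. It forces them to agree in pairs and shifts one trace of each pair by one block. Separate formulas then check increments, decrements, zero tests and unchanged counters.

For synchronous TeamLTL, Krebs, Meier, Virtema and Zimmermann [4] showed that model checking is PSPACE-hard, and that it is in PSPACE without ∨. They left the general problem open. Undecidability was known for extensions of the logic:

- With inclusion atoms and ⩔, model checking is Σ⁰₁-hard. It is Σ¹₁-hard if a subteam quantifier is added as well (Virtema et al. [6]).
- With Boolean negation, it is equivalent to third-order arithmetic (Lück [5]).

**What is new.** Sections 3 and 4 give a new proof of Theorem 1. It uses one small Kripke structure and three short formulas. There is no machine simulation, no non-emptiness test, and no copying or shifting of traces. The key is to express "every cell receives a tile" as a condition on the *discarded* traces: at no cell are all tiles discarded.

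The construction also gives the following result, which to my knowledge is new. Its proof, in Section 5, is not needed for Theorem 1.

**Theorem 2.** *Model checking for synchronous TeamLTL, with no additional atoms or connectives, is Σ¹₁-hard.*

Choosing a subteam by a split is a standard device. Keeping traces in lockstep with an alternating proposition is an idea from [2], and we prove the version we need. The only result used without proof is the following classical one. It takes the place of the counter machine theorem of [1].

**Recurring tiling (Harel [3]).** *The following problem is Σ¹₁-complete. Given a finite set D of tiles, relations H, V ⊆ D×D and a tile d₀ ∈ D, is there a map f: ℕ×ℕ → D such that*

1. *(f(i,j), f(i+1,j)) ∈ H and (f(i,j), f(i,j+1)) ∈ V for all i, j, and*
2. *f(i,0) = d₀ for infinitely many i?*

We call such a map a *recurring tiling*. For Wang tiles, H and V are the colour-matching relations. The choice of axis in condition 2 is immaterial.

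## 2. Definitions

We use the semantics of [2]. A *trace* is an infinite sequence t[0]t[1]… of sets of propositions, and a *team* is a multiset of traces. For a finite rooted Kripke structure K, the team Traces(K) contains the trace of each infinite path from the root.

A *time evaluation function* (*tef*) for a team T is a map τ: ℕ×T → ℕ with the following property. In every step from n to n+1, each clock τ(·,t) increases by 0 or 1, and at least one clock increases. The tef is *initial* if all clocks start at 0.

Formulas are evaluated at triples (T,τ,n).

- The literal p holds if p ∈ t[τ(n,t)] for all t ∈ T. The literal ¬p holds if p ∉ t[τ(n,t)] for all t ∈ T.
- ψ ∧ χ holds if both formulas hold, and ψ ⩔ χ holds if at least one does.
- ψ ∨ χ holds if T = T₁ ⊎ T₂ with (T₁,τ,n) ⊨ ψ and (T₂,τ,n) ⊨ χ. The parts may be empty, and the restriction of τ to a part need not be a tef.
- X, U and W have their usual linear-time meaning in n, with T and τ fixed.
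- ∃ψ holds if (T,τ′,n) ⊨ ψ for some tef τ′ for T that agrees with τ at all times ≤ n.

Put ⊤ = p ∨ ¬p, ⊥ = p ∧ ¬p, Fψ = ⊤ U ψ and Gψ = ψ W ⊥. Thus ⊤ holds on every team, and ⊥ holds exactly on the empty team. An empty conjunction means ⊤.

The logic **∃TeamCTL(⩔)** is built from literals using ∧, ∨, ⩔ and temporal operators immediately preceded by ∃. Model checking asks, given K and φ, whether (Traces(K),τ,0) ⊨ φ for some initial tef τ.

**Synchronous TeamLTL(⩔)** consists of the formulas without ∃, evaluated with the clocks σ(n,t) = n. Plain synchronous TeamLTL also omits ⩔. We write (T,n) ⊨ ψ for (T,σ,n) ⊨ ψ, and T ⊨ₛ ψ for (T,0) ⊨ ψ. Model checking asks whether Traces(K) ⊨ₛ φ.

By induction, the empty team satisfies every formula without ∃. So in the synchronous logic, F and G mean "at some time ≥ n" and "at every time ≥ n" on all teams.

Finally, we use the standard abbreviation

p ⇒ ψ := ¬p ∨ (p ∧ ψ).

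Here the split is forced. The formula says that ψ holds on the subteam of those traces that currently carry p.

## 3. Encoding a tiling

Fix an instance (D,H,V,d₀). This whole section uses the synchronous semantics.

### The structure

The propositions are the tiles and one marker x. The structure K has root r, states a, b, g₁, g₂, g₃, z, and a state d for each tile d. Its edges are

- r → r and r → a → b,
- b → g₁ → g₂ → g₃ → g₁,
- b → d, g₃ → d and d → z for each tile d,
- z → z.

The states a and b are labelled {x}, the state d is labelled {d}, and all other labels are empty.

Let T = Traces(K). For each *cell* u = (i,j) ∈ ℕ×ℕ and each tile d, the team T contains exactly one copy of the trace

t(u,d) = ∅^(i+1) {x} {x} ∅^(3j) {d} ∅^ω.

The remaining traces of T never show a tile. The trace t(u,d) carries x at times i+1 and i+2, and it shows its tile at time

s(u) = i + 3j + 3.

Let *strip m* be the set of cells (i,j) with i ∈ {m−2, m−1}. Then t(u,d) carries x at time m exactly when u lies in strip m. We need two facts.

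**(A)** If u = (i,j), then u, u+(1,0) and u+(0,1) all lie in strip i+2, and i+2 < s(u).

**(B)** If u and v lie in a common strip, then s(v) − s(u) equals 0, 1 or 3 exactly when v − u equals (0,0), (1,0) or (0,1), respectively.

Fact (A) is immediate. For (B), write v − u = (α,β), where |α| ≤ 1. Then s(v) − s(u) = α + 3β, and every integer has exactly one representation of this form.

### The formula

Write □ψ for G(x ⇒ Gψ), and define

Miss := □ ⩔_{d∈D} ¬d,

Match := ⋀_{(d,e)∉H} □(¬d ⩔ X¬e) ∧ ⋀_{(d,e)∉V} □(¬d ⩔ XXX¬e),

Rec := GF(x ⇒ X ⋀_{d≠d₀} ¬d).

The formula of the reduction is

**φ := Miss ∨ (Match ∧ Rec).**

**Lemma 3.** *Let S ⊆ T.*

*(a) S ⊨ₛ Miss iff for every cell u there is a tile d with t(u,d) ∉ S.*

*(b) S ⊨ₛ Match iff S contains no pair t(u,d), t(u+(1,0),e) with (d,e) ∉ H, and no pair t(u,d), t(u+(0,1),e) with (d,e) ∉ V.*

*(c) S ⊨ₛ Rec iff, for infinitely many i, S contains no t((i,0),d) with d ≠ d₀.*

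*Proof.* Let Sₘ consist of the traces of S that carry x at time m. Then S ⊨ₛ □ψ iff (Sₘ,n) ⊨ ψ for all m and all n ≥ m.

(a) Miss fails iff there are m ≤ n such that every tile is shown at time n by some trace of Sₘ. By (B), these traces all belong to one cell u, so S contains t(u,d) for every d. Conversely, suppose S contains t(u,d) for every d, where u = (i,j). By (A), m = i+2 and n = s(u) witness failure.

(b) The formula □(¬d ⩔ X¬e) fails iff there are m ≤ n such that some trace of Sₘ shows d at time n and some trace of Sₘ shows e at time n+1. By (B), these traces are t(u,d) and t(u+(1,0),e) for some cell u. Conversely, suppose S contains these two traces, where u = (i,j). By (A), m = i+2 and n = s(u) witness failure. The vertical case is the same, with n+3 and (0,1) in place of n+1 and (1,0).

(c) Rec holds iff, for infinitely many m, no trace of Sₘ shows a tile other than d₀ at time m+1. We may ignore m < 2 and write m = i+2. The cell (i,0) lies in strip m, and s(i,0) = m+1. By (B), the traces of Sₘ that show a tile at time m+1 are therefore exactly the traces t((i,0),d) in S. ∎

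**Proposition 4.** *T ⊨ₛ φ iff a recurring tiling exists.*

*Proof.* Given a recurring tiling f, let P = {t(u,f(u)) : u ∈ ℕ×ℕ}. By Lemma 3, T∖P satisfies Miss and P satisfies Match ∧ Rec.

Conversely, let T = R ⊎ P, where R satisfies Miss and P satisfies Match ∧ Rec. By (a), we can choose for each cell u a tile f(u) with t(u,f(u)) ∉ R. All these traces lie in P. By (b) and (c), f is a recurring tiling. ∎

## 4. Proof of Theorem 1

It remains to put ∃ before each temporal operator while keeping the traces in lockstep. Let o be a fresh proposition, and put δ := o ⩔ ¬o.

For a formula built from literals using ∧, ∨, ⩔, X, F and G, define a translation ψ ↦ ψ° into ∃TeamCTL(⩔). It fixes literals, commutes with ∧, ∨ and ⩔, and sets

(Xψ)° := ⊥ ⩔ ∃X(δ ∧ ψ°),

(Gψ)° := ⊥ ⩔ ∃G(δ ∧ ψ°),

(Fψ)° := ⊥ ⩔ ∃[δ U (δ ∧ ψ°)].

The disjunct ⊥ handles the empty team, which has no tef.

**Lemma 5.** *Suppose every trace of S carries o exactly at the even positions, and τ agrees with σ at all times ≤ n. Then (S,τ,n) ⊨ θ° iff (S,n) ⊨ θ.*

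*Proof.* We use induction on θ, for all S, τ and n. Literals and the three connectives are immediate, because the hypotheses pass to subteams.

Let θ be Xψ, Gψ or Fψ. If S is empty, both sides hold. So assume that S is nonempty, which makes ⊥ false.

Suppose (S,n) ⊨ θ. The function σ is a tef for S, it agrees with τ up to time n, and δ always holds along it. By induction, σ witnesses the quantifier in θ°.

Conversely, let τ′ witness that quantifier. Suppose all clocks of τ′ equal k at time k, and δ holds at time k+1. At that time each clock equals k or k+1, and at least one equals k+1. By δ they all have the same parity, so they all equal k+1.

Thus τ′ agrees with σ up to time n, and continues to agree for as long as δ holds. In each of the three cases, this covers every time at which ψ° is required. By induction, (S,n) ⊨ θ. ∎

*Proof of Theorem 1.* Let K′ be the product of K with a two-cycle. Its states are pairs (w,ε) with ε ∈ {0,1}, and its root is (r,0). It has an edge (w,ε) → (w′,1−ε) whenever w → w′. The state (w,ε) has the label of w, together with o if ε = 0.

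Then Traces(K′) is T with o added at the even positions. Every initial tef τ agrees with σ at time 0, and o does not occur in φ. By Lemma 5 and Proposition 4,

(Traces(K′),τ,0) ⊨ φ° ⇔ T ⊨ₛ φ ⇔ a recurring tiling exists.

The pair (K′,φ°) is computable from (D,H,V,d₀), so Harel's theorem gives Σ¹₁-hardness. ∎

## 5. Proof of Theorem 2

Proposition 4 already shows that model checking for synchronous TeamLTL(⩔) is Σ¹₁-hard. To remove ⩔, we slow down time and replace a choice between two formulas by a choice between two consecutive instants. A common instant also serves as a team-wide choice in the PSPACE-hardness proof of [4].

Let L exceed the number of occurrences of ⩔ in φ, and take fresh propositions c₀, …, c_{L−1}. Obtain K⁺ from K by replacing each state w with a chain

(w,0) → (w,1) → … → (w,L−1).

Add an edge (w,L−1) → (w′,0) whenever w → w′. The root is (r,0), and (w,k) has the label of w together with cₖ. The paths of K and K⁺ correspond bijectively. Write S⁺ for the subteam of Traces(K⁺) corresponding to S ⊆ T.

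Let θ be a subformula of φ, and let k ≥ 0 be such that k plus the number of occurrences of ⩔ in θ is less than L. Define a plain TeamLTL formula θ⟨k⟩ as follows. The translation fixes literals, commutes with ∧ and ∨, and sets

(Xψ)⟨k⟩ := X^L ψ⟨k⟩,

(Fψ)⟨k⟩ := F(cₖ ∧ ψ⟨k⟩),

(Gψ)⟨k⟩ := G(cₖ ⇒ ψ⟨k⟩),

(ψ ⩔ χ)⟨k⟩ := cₖ U ((cₖ ∧ ψ⟨k⟩) ∨ (cₖ₊₁ ∧ χ⟨k+1⟩)).

**Lemma 6.** *For all S ⊆ T and n ∈ ℕ, we have (S⁺, nL+k) ⊨ θ⟨k⟩ iff (S,n) ⊨ θ.*

*Proof.* We use induction on θ. Both sides hold if S is empty, so assume it is not.

At time nL+k, each trace of S⁺ shows the letter at position n of its original trace, together with cₖ and no other new proposition. This settles literals, and the cases ∧, ∨ and X follow directly by induction. The times ≥ nL+k that carry cₖ are exactly the times n′L+k with n′ ≥ n. This settles F and G.

For ψ ⩔ χ, note that cₖ holds at time nL+k and fails at time nL+k+1. So the until formula holds iff its right argument holds at one of these two times. At the first time, the split must send every trace to the left. At the second, it must send every trace to the right. In both cases the empty part satisfies its disjunct. Hence the formula holds iff

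(S⁺, nL+k) ⊨ ψ⟨k⟩ or (S⁺, nL+k+1) ⊨ χ⟨k+1⟩.

By induction, this is equivalent to (S,n) ⊨ ψ ⩔ χ. ∎

By Lemma 6 and Proposition 4, Traces(K⁺) ⊨ₛ φ⟨0⟩ iff a recurring tiling exists. The construction is computable, which proves Theorem 2. ∎

*Remark.* The semantics of [4] uses sets of suffixes and allows the parts of a split to overlap. Synchronous satisfaction is preserved under taking subteams, so an overlapping split can always be made disjoint. It follows by induction that (S,n) ⊨ θ in our sense iff the set of suffixes of S from position n satisfies θ in theirs. Theorem 2 therefore applies to the problem as posed in [4].
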